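\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\La{\Lambda}
\def\G{\Gamma}
\def\cC{\mathcal C}
\def\rk{\operatorname{rk}}
\def\Char{\operatorname{Char}}
\def\red{\mathrm{red}}
\def\HF{\widehat{HF}}
\def\br#1#2{\overset{\displaystyle\overset{\displaystyle #2}{|}}{#1}}
\def\ed{\,\text{---}\,}
\begin{document}
\title{Correction terms and resolution graphs of rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the boundary of a rational surface singularity. If the singularity is sandwiched, the Heegaard Floer homology of $Y$ determines the resolution graph among those of all normal surface singularities. For arbitrary rational singularities this is false: there are infinitely many pairs of distinct graphs with the same Floer homology, and even the multiplicity is not determined. The positive result comes from a Torelli theorem: a primitive sublattice of $\Z^n$ is determined by its correction terms, up to summands $\Z$. This was known for lattices of graphs. With Donaldson's theorem, the same argument gives the optimal bound on the rank of a negative definite filling of a sandwiched singularity. As an application, Greene's theorem on mutation of alternating links extends to quasi-alternating Montesinos links.
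\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A normal complex surface singularity is \emph{rational} if its geometric genus vanishes. The exceptional curve of its minimal resolution $X_\G$ is then a tree of smooth rational curves $E_v$ with $b_v:=-E_v^2\ge 2$, and we call the weighted dual graph $\G$ a \emph{rational graph}. The singularity is \emph{sandwiched} if $\G$ is a subgraph of the dual graph of a sequence of blow-ups of a smooth germ \cite{Sp}. Cyclic quotient singularities are sandwiched, and so are, more generally, those for which every $b_v$ is at least the valency $\delta_v$. We call the oriented $3$-manifold $Y_\G=\partial X_\G$ the \emph{boundary} of the singularity, and keep the word link for links in $S^3$.

A. N\'emethi \cite{N2} proved that the boundary of a normal surface singularity is an L-space exactly when the singularity is rational. Heegaard Floer homology therefore detects rationality, and in the rational case it reduces to the correction terms $d(Y_\G,\cdot):\mathrm{Spin}^c(Y_\G)\to\mathbb Q$ of Ozsv\'ath and Szab\'o \cite{OS1}. Do these numbers determine $\G$? Here and below, correction terms, or graded groups $\HF$ over $\Z/2$, are called \emph{isomorphic} if they correspond under an affine bijection of the sets of $\mathrm{Spin}^c$ structures. The answer is positive for lens spaces (see \cite{Gr}, \cite{DW}). The most general result we know follows from a theorem of J. Greene on the branched double covers $\Sigma(L)$.

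\begin{Th}[{\cite[Thm 1.1]{Gr}}]\label{greene}
For non-split alternating links $L,L'$ the following are equivalent: $L$ and $L'$ are mutants; $\Sigma(L)\cong\Sigma(L')$ as oriented manifolds; $\HF(\Sigma(L))\cong\HF(\Sigma(L'))$.
\end{Th}

This separates from one another the graphs with $b_v\ge\delta_v$ for all $v$, whose boundaries are double covers of alternating links. In this article we answer the question in general (see Corollary \ref{cor} and Theorem \ref{examples}).

\begin{Th}\label{main}
1) Let $Y$ be the boundary of a sandwiched singularity, and $Y'$ the boundary of any normal surface singularity, taken with either orientation. If $\HF(Y')\cong\HF(Y)$, then $Y'\cong Y$ as oriented manifolds. If $Y'$ has its complex orientation, the two resolution graphs are isomorphic.

2) There are infinitely many pairs of non-isomorphic rational graphs whose boundaries have isomorphic $\HF$. In one of these pairs the multiplicities are $7$ and $5$.
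\end{Th}

A positive definite integral lattice $\La$ also has correction terms $d_\La$, which record the norms of its shortest characteristic covectors. Write $\La=\La_\red\oplus\Z^k$, where $\La_\red$ has no vector of norm $1$. A theorem of Elkies \cite{El} says that $d_\La$ recognizes the lattices with $\La_\red=0$. Theorem \ref{greene} rests on the fact that $d_\La$ separates the flow lattices of $2$-edge-connected graphs \cite[Thm 1.2]{Gr}. Greene's proof needs a second lattice, the lattice of cuts, with correction terms $-d_\La$. For a rational graph no such lattice exists as soon as $b_v<\delta_v$ at one vertex (Proposition \ref{opposite}). The next theorem does without it (see Theorem \ref{torelli}).

\begin{Th}
Let $\La$ be a primitive sublattice of $\Z^n$ and $\La'$ any positive definite integral lattice. If $d_{\La'}$ is isomorphic to $d_\La$, then $\La'_\red$ is isometric to $\La_\red$.
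\end{Th}

As in \cite{Gr}, we glue both lattices to $M=\La^\perp$ and obtain two orthonormal bases. We then observe that $d_\La$ defines a periodic function on $M\otimes\R$. Its mean value counts the basis vectors which are not orthogonal to $M$, and its Fourier coefficients recover them. Two related ideas are known for knots: Borodzik and Hedden \cite{BH} integrate the function $\Upsilon$ to study plane curve singularities, and McCoy \cite{Mc} recovers a changemaker vector from an Alexander polynomial.

If Elkies' theorem is replaced by Donaldson's, the argument applies to smooth fillings (see Theorem \ref{fillings} and Lemma \ref{sandwich}). We denote by $\La_F$ the group $H_2(F,\Z)/{\rm Torsion}$ with the opposite of the intersection form.

\begin{Th}\label{introfill}
Let $\G$ be a sandwiched graph with $r$ vertices, and $F$ a smooth compact negative definite $4$-manifold with $\partial F=Y_\G$. Then $\rk(\La_F)_\red\le r$, and equality holds only if $(\La_F)_\red$ is the lattice of the minimal resolution.
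\end{Th}

It was known from Choe and Park \cite{CP} that only finitely many such lattices occur. In the last section we turn to Greene's question whether Theorem \ref{greene} extends to quasi-alternating links \cite[\S1.4]{Gr}. We prove that it extends to all quasi-alternating Montesinos links. We do not settle it for other quasi-alternating links.

\section{Sublattices of $\Z^n$ and definite fillings}

Lattices are integral and positive definite, with product $\langle\,,\rangle$ and norm $|x|^2=\langle x,x\rangle$. We write $\La_\R=\La\otimes\R$. Let $\Char(\La)$ be the set of $c\in\La^*$ such that $\langle c,x\rangle\equiv|x|^2\pmod 2$ for all $x\in\La$. The set $\cC(\La)=\Char(\La)/2\La$ is an affine space under $\La^*/\La$, acting by $c\mapsto c+2x$. We put
$$d_\La(s)=\min_{c\in s}\frac{|c|^2-\rk\La}{4},\qquad s\in\cC(\La).$$
The norms of two elements of a class $s$ differ by a multiple of $8$. The characteristic vectors of $\Z^n$ are those with odd coordinates, and we call them \emph{odd}. Elkies' theorem states that a unimodular lattice of rank $n$ whose characteristic vectors all have norm at least $n$ is isometric to $\Z^n$.

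The first lemma is essentially in \cite[\S2]{Gr}. We include the short proof.

\begin{Lem}\label{glue}
Let $A,B$ be lattices and $n=\rk A+\rk B$.

1) If $A$ and $B$ are orthogonal complements of each other in $\Z^n$, there is an affine bijection $\gamma:\cC(A)\to\cC(B)$ such that the set of odd vectors is
$$\Omega_\gamma=\{a+b\ :\ a\in\Char(A),\ b\in\Char(B),\ \gamma[a]=[b]\}.$$
The values of $d_A+d_B\circ\gamma$ are non-negative even integers.

2) Conversely, let $\gamma$ be an affine bijection such that the values of $d_A+d_B\circ\gamma$ are non-negative even integers. Then $A$ and $B$ embed in $\Z^n$ as orthogonal complements of each other, and the set of odd vectors is $\Omega_\gamma$.
\end{Lem}
\noindent Proof: 1) Since $A$ and $B$ are primitive, the orthogonal projections identify $\Z^n/(A\oplus B)$ with $A^*/A$ and with $B^*/B$. The odd vectors modulo $2(A\oplus B)$ form an affine space under this group, so they project bijectively onto $\cC(A)$ and onto $\cC(B)$. This defines $\gamma$. Each value of $d_A+d_B\circ\gamma$ equals $(|z|^2-n)/4$ for some odd vector $z$.

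2) Let $U\subset A^*\oplus B^*$ be the inverse image of the graph of the linear part of $\gamma$. Then $\Omega_\gamma$ is a coset $z+2U$, and its elements have norms in $n+8\Z_{\ge0}$. Hence $\langle z,u\rangle+|u|^2\in2\Z$ for all $u\in U$. By polarization $U$ is integral, and so $z$ is characteristic. As $[U:A\oplus B]=\det A=\det B$, the lattice $U$ is unimodular and $\Omega_\gamma=\Char(U)$. Elkies' theorem gives $U\cong\Z^n$. By construction $U\cap A_\R=A$ and $U\cap B_\R=B$. \hfill$\Box$

\medskip
To an isometric embedding $\iota:M\to\Z^n$ we attach the function
$$\Phi_\iota:M_\R\to\R,\qquad \Phi_\iota(v)=\max_{z\ {\rm odd}}\bigl(n-|z-\iota(v)|^2\bigr).$$

\begin{Lem}\label{fourier}
Let $\iota:M\to\Z^n$ and $\iota':M\to\Z^{n'}$ be isometric embeddings, with orthogonal complements $\La$ and $\La'$. Suppose that $\Phi_{\iota'}\le\Phi_\iota$. Then $\rk\La'_\red\le\rk\La_\red$. Equality holds if and only if $\Phi_{\iota'}=\Phi_\iota$, and in this case $\La'_\red\cong\La_\red$.
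\end{Lem}
\noindent Proof: Let $e_1,\dots,e_n$ be the orthonormal basis of $\Z^n$, and $\ell_i=\langle\iota(\cdot),e_i\rangle\in{\rm Hom}(M,\Z)$. The maximum can be taken one coordinate at a time, so
$$\Phi_\iota(v)=\sum_{i=1}^n\beta(\ell_i(v)),\qquad \beta(t)=1-{\rm dist}(t,2\Z+1)^2.$$
The function $\beta$ is continuous and $2$-periodic, and equals $t(2-t)$ on $[0,2]$. In particular $\beta(0)=0$, and
$$\beta(t)=\frac23-\frac4{\pi^2}\sum_{m\ge1}\frac{\cos \pi mt}{m^2}.$$
Let $N$ be the number of indices with $\ell_i\ne0$. The mean value of $\Phi_\iota$ on the torus $M_\R/2M$ is then $2N/3$. The vectors of norm $1$ in $\La$ are the $\pm e_i$ with $\ell_i=0$. Thus $\La_\red$ is the orthogonal complement of $\iota(M)$ in the span $\Z^N$ of the other basis vectors, and
$$\rk\La_\red=\tfrac32\,{\rm mean}(\Phi_\iota)-\rk M.$$
The same holds for $\iota'$, which proves the inequality. Since $\Phi_\iota-\Phi_{\iota'}$ is continuous and non-negative, its mean vanishes only if it is identically zero.

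Suppose now that $\Phi_\iota=\Phi_{\iota'}$. For a non-zero linear form $\ell$ on $M_\R$, let $\nu(\ell)$ be the number of indices with $\ell_i=\pm\ell$, and define $\nu'$ in the same way from $\iota'$. If $0\neq\ell\in{\rm Hom}(M,\Z)$, the Fourier coefficient of $\Phi_\iota$ at the character $\exp(\pi\sqrt{-1}\,\ell)$ is the finite sum
$$-\frac2{\pi^2}\sum_{m\ge1}\frac{\nu(\ell/m)}{m^2}.$$
Induction on the divisibility of $\ell$ gives $\nu=\nu'$. After renumbering the basis vectors and changing their signs, the non-zero coordinates of $\iota$ and $\iota'$ are therefore the same linear forms. The two embeddings of $M$ in $\Z^N$ coincide, and so do their orthogonal complements. \hfill$\Box$

\begin{Th}\label{torelli}
Let $\La$ be a primitive sublattice of $\Z^n$, let $\La'$ be any lattice, and let $\varphi:\cC(\La)\to\cC(\La')$ be an affine bijection. Suppose that the values of $d_{\La'}\circ\varphi-d_\La$ are non-negative even integers. Then $\rk\La'_\red\le\rk\La_\red$, with equality only if $\La'_\red\cong\La_\red$. Equality holds when $d_{\La'}\circ\varphi=d_\La$.
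\end{Th}
\noindent Proof: Let $\iota$ be the inclusion of $M=\La^\perp$ in $\Z^n$, and let $\gamma:\cC(\La)\to\cC(M)$ be given by Lemma \ref{glue}. Writing an odd vector as $c+b$ and optimizing over $c$ first, we find
$$\Phi_\iota(v)=\max_{b\in\Char(M)}\Bigl(\rk M-|b-v|^2-4\,d_\La(\gamma^{-1}[b])\Bigr).$$
The bijection $\gamma\circ\varphi^{-1}$ satisfies the hypothesis of Lemma \ref{glue}, 2). We obtain an embedding $\iota':M\to\Z^{n'}$ with orthogonal complement $\La'$. The function $\Phi_{\iota'}$ is given by the same formula, with $d_{\La'}\circ\varphi$ in place of $d_\La$. So $\Phi_{\iota'}\le\Phi_\iota$, with equality if $d_{\La'}\circ\varphi=d_\La$, and Lemma \ref{fourier} applies. \hfill$\Box$

\begin{Rem}{\rm
Some hypothesis on $\La$ is necessary: the unimodular lattices $E_8$ and $D_{12}^+$ both have $d=-2$.}
\end{Rem}

Let $F$ be a smooth compact negative definite $4$-manifold whose boundary $Y$ is a rational homology sphere. By \cite[Thm 9.6]{OS1},
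$$c_1(\mathfrak t)^2+b_2(F)\le4\,d(Y,\mathfrak t|_Y)\qquad\text{for all }\mathfrak t\in{\rm Spin}^c(F).\leqno{(\ast)}$$
The filling $F$ is \emph{sharp} if every ${\rm Spin}^c$ structure on $Y$ has an extension for which $(\ast)$ is an equality.

Suppose moreover that $-Y$ bounds a smooth negative definite $W$ with $H_1(W,\Z)=0$. By Donaldson's theorem \cite{Do}, the lattice of the closed manifold $F\cup W$ is a $\Z^n$. The group $H_2(F\cup W,F)\cong H^2(W)$ has no torsion, so $\La_F$ is the full orthogonal complement of $\La_W$ (see also \cite[\S2.2]{AMP}). In particular,
$$\La_F\ \text{ is a primitive sublattice of }\ \Z^n.\leqno{(\ast\ast)}$$

\begin{Th}\label{fillings}
Let $Y$ be a rational homology sphere with a sharp filling $X$. Suppose that $-Y$ bounds a smooth negative definite $W$ with $H_1(W,\Z)=0$. Then every smooth negative definite filling $F$ of $Y$ satisfies $\rk(\La_F)_\red\le\rk(\La_X)_\red$, with equality only if these lattices are isometric. In particular, all sharp fillings of $Y$ have the same reduced lattice.
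\end{Th}
\noindent Proof: Let $\iota$ and $\iota'$ be the embeddings of $M=\La_W$ in the lattices $\Z^n$ of $X\cup W$ and $\Z^{n'}$ of $F\cup W$. An odd vector $z'\in\Z^{n'}$ is, modulo torsion, the Chern class of a ${\rm Spin}^c$ structure $\mathfrak t'$ on $F\cup W$. Write $z'=c'+b$, where $c'$ and $b$ come from $F$ and $W$. Extend $\mathfrak t'|_W$ over $X$ so that $(\ast)$ is an equality for $X$. This gives an odd vector $z=c+b\in\Z^n$ with
$$b_2(F)-|c'|^2\le4\,d(Y,\mathfrak t'|_Y)=b_2(X)-|c|^2.$$
Adding $b_2(W)-|b-v|^2$ to both sides, we get $n'-|z'-\iota'(v)|^2\le n-|z-\iota(v)|^2$ for all $v\in M_\R$. Hence $\Phi_{\iota'}\le\Phi_\iota$, and we conclude by Lemma \ref{fourier}. \hfill$\Box$

\section{Lattices of rational graphs}

Let $\G$ be a rational graph and $\La_\G=\La_{X_\G}$. This lattice has the basis $(E_v)$, with $|E_v|^2=b_v$. For $v\neq w$ the product $\langle E_v,E_w\rangle$ is $-1$ if $v,w$ are adjacent and $0$ otherwise. We write $l>0$ if $l\ne0$ has non-negative coefficients in this basis. Define $\kappa\in\Char(\La_\G)$ by $\langle\kappa,E_v\rangle=b_v-2$, and put
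$$\chi(l)=\tfrac12\bigl(|l|^2-\langle\kappa,l\rangle\bigr),\quad\text{so that}\quad\chi(l+l')=\chi(l)+\chi(l')+\langle l,l'\rangle.$$
By Artin's criterion \cite{Ar}, rationality means that $\chi(l)\ge1$ for all $l>0$.

\begin{Lem}\label{chi}
We have $\chi(l)\ge1$ for every non-zero $l\in\La_\G$. If $\chi(l)=1$, then either $l>0$, or $l<0$ and $\langle\kappa,l\rangle=0$. The lattice $\La_\G$ has no vector of norm $1$.
\end{Lem}
\noindent Proof: Write $l=l_+-l_-$, where $l_\pm\ge0$ have no common component. Then
$$\chi(l)=\chi(l_+)+\chi(l_-)+\langle\kappa,l_-\rangle-\langle l_+,l_-\rangle.$$
Here $\langle\kappa,l_-\rangle\ge0$ and $\langle l_+,l_-\rangle\le0$, so the first two assertions follow from Artin's criterion. Finally $|l|^2=\chi(l)+\chi(-l)\ge2$. \hfill$\Box$

\medskip
The next statement is classical for root lattices. For chains it is due to Gerstein \cite{Ge}.

\begin{Prop}\label{graph}
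Two rational graphs with isometric lattices are isomorphic.
\end{Prop}
\noindent Proof: Call $c\in\Char(\La_\G)$ \emph{isolated} if $\langle c,l\rangle<|l|^2$ for all $l\ne0$. By Lemma \ref{chi}, $\kappa$ is isolated. If $c$ is isolated, the numbers $c_v=\langle c,E_v\rangle$ satisfy $|c_v|\le b_v-2=\kappa_v$, by parity. Since $\G$ is connected, all entries $g^{vw}$ of the inverse of the Gram matrix are positive. Hence
$$|c|^2=\sum g^{vw}c_vc_w\le\sum g^{vw}\kappa_v\kappa_w=|\kappa|^2,$$
with equality only for $c=\pm\kappa$. The pair $\pm\kappa$ thus depends only on the lattice.

Let $f:\La_\G\to\La_{\G'}$ be an isometry. Replacing $f$ by $-f$ if necessary, we have $f(\kappa)=\kappa'$. Then $f$ maps $R=\{l:\chi(l)=1\}$ onto the corresponding set $R'$, and $R_0=R\cap\kappa^\perp$ onto $R_0'$. The set $R_0$ consists of the vectors of norm $2$ orthogonal to $\kappa$. It is a root system, and its Weyl group acts on $\La_\G$ by isometries fixing $\kappa$.

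By Lemma \ref{chi}, the elements $l>0$ of $R_0$ form a system of positive roots, and all elements of $R\setminus R_0$ are $>0$. The Weyl group is transitive on systems of positive roots. After composing $f$ with one of its elements, we may therefore assume that $f$ maps $\{l\in R:l>0\}$ onto $\{l\in R':l>0\}$. The first set generates the monoid $\bigoplus\Z_{\ge0}E_v$, whose indecomposable elements are the $E_v$, and likewise for the second. So $f$ maps vertices to vertices. \hfill$\Box$

\medskip
To deal with a reversal of orientation, we need to study lattices with opposite correction terms. Let $A\subset\Z^n$ be primitive. We call $x\in A$ \emph{elementary} if its coordinates are $0$ or $\pm1$ and its support is minimal among the supports of the non-zero vectors of $A_\R$. We say that $x$ \emph{conforms} to $l$ if $x_tl_t>0$ whenever $x_t\ne0$.

\begin{Lem}\label{elementary}
Let $A,B\subset\Z^n$ and $\gamma$ be as in Lemma \ref{glue}, and suppose that $d_A+d_B\circ\gamma=0$. Then every $l\in A$ is a sum of elementary vectors which conform to $l$.
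\end{Lem}
\noindent Proof: We use convex duality. Let $g,h:\R\to\R$ be affine between consecutive integers, with $g(a)=a(a-1)/2$ and $h(a)=a(a+1)/2$ for $a\in\Z$. The function $g(p)+h(q)-pq$ is affine in each variable on every unit square with integer vertices. At integer points it equals $(p-q)(p-q-1)/2$. Hence it is non-negative, and it vanishes if $0\le p-q\le1$ and one of $p,q$ is an integer. For $p,q\in\R^n$ put $G(p)=\sum g(p_t)$ and $H(q)=\sum h(q_t)$. Then
$$G(p)+H(q)\ge\langle p,q\rangle.$$

Fix $a\in\Z^n$. Call a pair $(p,q)\in(a+A_\R)\times B_\R$ \emph{tight} if equality holds. Since $\langle\cdot,q\rangle$ is constant on $a+A_\R$, the point $p$ of a tight pair minimizes $G$ on $a+A_\R$.

There is a tight pair of integer points. Indeed, choose $x\in A$ and $y\in B$ so that both components of the odd vector $2a-(1,\dots,1)-2x-2y$ are shortest in their classes. By hypothesis this vector has norm $n$. So $a-x-y\in\{0,1\}^n$, and $(a-x,y)$ is tight. It follows that $G(p)$ is an integer for every tight pair $(p,q)$.

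Now let $x\in A_\R$ be a non-zero vector of minimal support $S$. Take $i\ne j$ in $S$ and normalize so that $x_i=1$. The projection of $B_\R$ to $\R^S$ is the orthogonal complement of $A_\R\cap\R^S=\R x$. So there is $q\in B_\R$ with $q_j=1$, $q_i=-x_j$, and $q_t=0$ for the other $t\in S$. For every index $t$, one of $x_t,q_t$ is an integer. Choose $a\in\Z^n$ so that $p=a+x$ satisfies $0\le p_t-q_t\le1$ for all $t$. Then $(p,q)$ is tight. Moreover:
\begin{itemize}
\item if $t\notin S$ or $t=i$, then $p_t$ and $g(p_t)$ are integers;
\item if $t\in S\setminus\{i,j\}$, then $p_t\in[0,1]$ and $g(p_t)=0$;
\item $p_j\in[1,2]$, so $g(p_j)=p_j-1\equiv x_j\pmod\Z$.
\end{itemize}
Since $G(p)\in\Z$, the ratio $x_j/x_i$ is an integer. By symmetry it is $\pm1$. Thus every vector of minimal support is a multiple of an elementary vector.

The rest is standard. Given $0\neq l\in A$, choose a non-zero $x\in A_\R$ conforming to $l$, with support as small as possible. If some $y\in A_\R\setminus\R x$ had its support inside that of $x$, a suitable $x-ty$ would contradict this choice. So $x$ has minimal support, and we can take it elementary. Then $l-x$ conforms to $l$, and we conclude by induction on $\sum|l_t|$. \hfill$\Box$

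\medskip
We now use adjunction to restrict the coordinates of the curves, and of their sums, in an orthonormal basis. For this device in the case of non-K\"ahlerian surfaces, see \cite[\S1]{Dl}.

\begin{Prop}\label{opposite}
Let $\G$ be a rational graph, and $B$ a lattice such that $d_B$ is isomorphic to $-d_{\La_\G}$.

1) We have $b_v\ge\delta_v$ for every vertex $v$.

2) If $B=\La_{\G'}$ for a rational graph $\G'$, then $\G$ and $\G'$ are chains.
\end{Prop}
\noindent Proof: 1) Embed $A=\La_\G$ and $B$ in $\Z^n$ by Lemma \ref{glue}. Write a non-zero $l\in A$ as $x_1+\dots+x_s$, as in Lemma \ref{elementary}. By Lemma \ref{chi},
$$\chi(l)\ge s+\sum_{\alpha<\beta}\langle x_\alpha,x_\beta\rangle,$$
and $\langle x_\alpha,x_\beta\rangle$ is the number of indices common to the two supports. So $l$ is elementary if $\chi(l)=1$, and its coordinates are $0$ or $\pm1$ if $\chi(l)\le2$.

This applies to $E_v$ and to $E_v+E_w$ for $v\ne w$. Consequently $E_v$ and $E_w$ have opposite signs on their common support. This common support has one element if $v,w$ are adjacent, and is empty otherwise. No index belongs to three supports. As the support of $E_v$ has $b_v$ elements, we get $b_v\ge\delta_v$.

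2) Let $r,r'$ be the numbers of vertices, so that $n=r+r'$. Since $B$ has no vector of norm $1$, every index occurs in one or two of the $E_v$. Form a graph $\widehat\G$ from the vertices of $\G$ and a new vertex $\infty$, with one edge for each index. This edge joins $v$ to $w$ if the index occurs in $E_v$ and $E_w$, and joins $v$ to $\infty$ if it occurs only in $E_v$. Then $\widehat\G\setminus\{\infty\}=\G$, and the $E_v$ are rows of an oriented incidence matrix of $\widehat\G$. So $B=A^\perp$ is the lattice of flows on $\widehat\G$, and its elementary vectors are supported on cycles.

The same description applies to the vertices $E'_w$ of $\G'$. As $\G'$ is a tree, their sum has $\chi=1$, so it is elementary. Exactly $r'-1$ coordinates cancel in this sum, and its support has $n-(r'-1)=r+1$ elements. It is therefore a cycle through all the vertices of $\widehat\G$. Removing $\infty$ leaves a path through all the vertices of the tree $\G$, so $\G$ is a chain. By symmetry so is $\G'$. \hfill$\Box$

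\section{Correction terms of the boundary}

For a rational graph, $Y_\G$ is an L-space and $X_\G$ is sharp \cite[Thms 6.3 and 8.3]{N1}. In other words, ${\rm Spin}^c(Y_\G)=\cC(\La_\G)$ and
$$d(Y_\G,\cdot)=-d_{\La_\G},\qquad d(-Y_\G,\cdot)=d_{\La_\G}.$$

\begin{Lem}\label{sandwich}
If $\G$ is sandwiched, then $-Y_\G$ bounds a simply connected negative definite $4$-manifold, and $\La_\G$ is a primitive sublattice of some $\Z^n$.
\end{Lem}
\noindent Proof: Let $\widetilde X$ be a ball blown up $n$ times, whose dual graph contains $\G$. This graph is a tree, so $\widetilde X$ is obtained from $X_\G$ by attaching $2$-handles. The complement of $X_\G$ in $\widetilde X\cup B^4=\#^n\overline{\mathbb{CP}}{}^2$ is negative definite, and it is built from $B^4$ with $2$-handles only. Finally, the $E_v$ are part of a basis of $H_2(\widetilde X,\Z)=\Z^n$. \hfill$\Box$

\medskip
With Theorem \ref{fillings} and Lemma \ref{chi}, this proves Theorem \ref{introfill}.

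\begin{Th}\label{detect}
Let $\G,\G'$ be rational graphs, and suppose that $\La_\G$ is a primitive sublattice of some $\Z^n$.

1) If $Y_\G$ and $Y_{\G'}$ have isomorphic correction terms, then $\G\cong\G'$.

2) If $Y_\G$ and $-Y_{\G'}$ have isomorphic correction terms, then $\G$ and $\G'$ are chains and $Y_\G\cong-Y_{\G'}$.
\end{Th}
\noindent Proof: 1) Neither lattice has a vector of norm $1$. By Theorem \ref{torelli} they are isometric, and Proposition \ref{graph} gives $\G\cong\G'$.

2) By Proposition \ref{opposite} both graphs are chains. The lens space $-Y_{\G'}$ is then the boundary $Y_{\G''}$ of the dual chain $\G''$, and 1) gives $\G\cong\G''$. \hfill$\Box$

\begin{Cor}\label{cor}
Let $Y$ be the boundary of a sandwiched singularity. Let $Y'$ be the boundary of a normal surface singularity, with either orientation. Suppose that one of the following holds:
\begin{enumerate}
\item $\HF(Y')\cong\HF(Y)$;
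\item the second singularity is rational, and $Y'$ is smoothly integrally homology cobordant to $Y$.
\end{enumerate}
Then $Y'\cong Y$. If $Y'$ has its complex orientation, the resolution graphs are isomorphic.
\end{Cor}
\noindent Proof: In the first case $Y'$ is an L-space, so the second singularity is rational by \cite{N2}. In both cases the correction terms are isomorphic, since they are invariants of homology cobordism \cite{OS1}. Apply Lemma \ref{sandwich} and Theorem \ref{detect}. \hfill$\Box$

\medskip
The hypothesis on $\La_\G$ cannot be removed. Consider the two graphs below, in which each vertex is labelled by $b_v$. We call the vertex labelled $m+1$ the \emph{marked} vertex.
$$\G_1(m):\quad 2\ed2\ed\br{2}{2}\ed3\ed\br{2}{2}\ed2\ed2\ed2\ed2\ed2\ed(m+1)$$
$$\G_2(m):\quad 2\ed2\ed\br{2}{2}\ed2\ed2\ed2\ed3\ed2\ed(m+1)\ed3$$

\begin{Th}\label{examples}
For every $m\ge1$, the graphs $\G_1(m)$ and $\G_2(m)$ are rational, of determinant $12m-1$, and their boundaries have isomorphic $\HF$. For $m=1$ the singularities have multiplicities $7$ and $5$.
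\end{Th}
\noindent Proof: For $m=1$, Laufer's algorithm \cite{La} gives the fundamental cycles
$$Z_1:\quad 2\ed4\ed\br{6}{3}\ed5\ed\br{8}{4}\ed7\ed6\ed5\ed4\ed3\ed2,$$
$$Z_2:\quad 2\ed4\ed\br{6}{3}\ed5\ed4\ed3\ed2\ed2\ed2\ed1.$$
They satisfy $Z_i\cdot E_v\le0$ for all $v$, with $Z_1^2=-7$ and $Z_2^2=-5$. So both graphs are negative definite. We have $\langle\kappa,Z_1\rangle=5$ and $\langle\kappa,Z_2\rangle=3$, whence $\chi(Z_i)=1$. By \cite{Ar} the singularities are rational, of multiplicity $-Z_i^2$. Increasing a weight $b_v$ preserves rationality, which covers all $m\ge1$.

Let $Y_i(m)$ be the plumbed $3$-manifold of $\G_i(m)$, where we now allow $m=0$. Starting at the marked vertex, both graphs $\G_i(0)$ blow down to the chain $2\ed2\ed1\ed2$, and then to $1\ed0$. Thus $Y_i(0)=S^3$. In the usual surgery diagram of $Y_i(0)$ by a tree of unknots, let $K_i\subset S^3$ be a meridian of the marked unknot. Consider on $\G_1(0)$ and $\G_2(0)$ the cycles $\sum\ell_vE_v$ given by
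$$4\ed8\ed\br{12}{6}\ed10\ed\br{18}{9}\ed17\ed16\ed15\ed14\ed13\ed\mathbf{12},$$
$$6\ed12\ed\br{18}{9}\ed15\ed12\ed9\ed6\ed9\ed\mathbf{12}\ed4,$$
where the marked vertex is in bold. Each has intersection number $1$ with the marked vertex and $0$ with all the others, so $(\ell_v)$ is a column of the inverse of the intersection matrix. Hence $K_i$ has linking number $-\ell_v$ with a meridian of the vertex $v$. In particular, the framing $0$ of $K_i$ in the diagram is the framing $-12$ in $S^3$.

A surgery on $K_i$ with coefficient $1/m$ in the diagram changes the framing of the marked unknot from $-1$ to $-1-m$. Therefore
$$Y_i(m)=S^3_{-12+1/m}(K_i),\qquad -Y_i(m)=S^3_{(12m-1)/m}(\overline{K_i}),$$
where the bar denotes the mirror image. This gives the determinant.

By \cite[Thm 12.1]{EN}, the Alexander polynomial of $K_i$ is, up to a unit, $(t-1)\prod_v(t^{\ell_v}-1)^{\delta'_v-2}$. Here $\delta'_v$ is the valency, increased by $1$ at the marked vertex. For both knots we find
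$$\frac{(t-1)(t^{12}-1)(t^{18}-1)}{(t^4-1)(t^6-1)(t^9-1)}.$$
When $p/q>0$ and $S^3_{p/q}(K)$ is an L-space, its ${\rm Spin}^c$ structures can be identified affinely with $\Z/p$ so that the correction terms depend only on $p/q$ and on the Alexander polynomial of $K$ \cite[Thm 1.2]{OS3}. The L-spaces $Y_1(m)$ and $Y_2(m)$ thus have isomorphic correction terms, hence isomorphic $\HF$. \hfill$\Box$

\begin{Rem}{\rm
The knots $\overline{K_1}$ and $\overline{K_2}$ are the $(2,9)$-cable and the $(3,4)$-cable of the right-handed trefoil. They correspond to the two ways of obtaining the semigroup generated by $4,6,9$ from a multiple of the semigroup generated by $2,3$. Since $\G_2(m)$ is star-shaped and $\G_1(m)$ is not, Floer homology does not even tell whether the boundary of a rational singularity is Seifert fibred.}
\end{Rem}

\section{Application: Quasi-alternating Montesinos links}

Links are unoriented. A Montesinos link is the closure of a sum of rational tangles. If its determinant is non-zero and at most two of the tangles are non-integral, it is a two-bridge link or the unknot, so it is alternating. Any other Montesinos link of non-zero determinant can be written, up to mirror image, with tangles
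$$b_0,\ -\frac{\omega_1}{\alpha_1},\ \dots,\ -\frac{\omega_k}{\alpha_k},\qquad k\ge3,\quad 0<\omega_i<\alpha_i,\quad b_0\in\Z,\quad b_0>\sum\frac{\omega_i}{\alpha_i}.$$
Its double cover bounds the negative definite star-shaped plumbing with central weight $b_0$, whose legs are given by the continued fractions of the $\alpha_i/\omega_i$ \cite{Mo}. It is thus the boundary of a normal surface singularity. We use two elementary facts.
\begin{itemize}
\item The graph determines the link up to mutation. Indeed it determines the tangles up to order, and exchanging two adjacent rational tangles is a mutation.
\item If $b_0\ge k$, the link is alternating. Indeed it can then be written with the tangles $b_0-k\ge0$ and $1-\omega_i/\alpha_i>0$.
\end{itemize}

We also use three results of Ozsv\'ath and Szab\'o \cite[Prop. 3.3, Thm 3.4, and proof of Lemma 3.6]{OS2}. If $L$ is quasi-alternating, then $\Sigma(L)$ is an L-space. In that case each of $\pm\Sigma(L)$ bounds a negative definite $4$-manifold with $H_1=0$. If $L$ is non-split alternating, then each of $\pm d(\Sigma(L),\cdot)$ is isomorphic to $d_B$ for a Goeritz lattice $B$.

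\begin{Th}
Suppose that each of $L,L'$ is either a non-split alternating link or a quasi-alternating Montesinos link. The following are equivalent:
\begin{enumerate}
\item $L$ and $L'$ are mutants;
\item $\Sigma(L)\cong\Sigma(L')$ as oriented manifolds;
\item $\HF(\Sigma(L))\cong\HF(\Sigma(L'))$.
\end{enumerate}
\end{Th}
\noindent Proof: Mutation preserves the double cover, so we only have to show that (3) implies (1). By Theorem \ref{greene} we may suppose that $L$ is a non-alternating Montesinos link. After mirroring both links if necessary, $\Sigma(L)$ is the boundary of a singularity with a star-shaped graph $\G$ as above. It is an L-space, so the singularity is rational by \cite{N2}. The minimal resolution of a rational singularity has normal crossings, hence $\G$ is its graph. By $(\ast\ast)$, $\La_\G$ is a primitive sublattice of some $\Z^n$.

If $L'$ were alternating, some lattice would have correction terms isomorphic to $-d_{\La_\G}$. Proposition \ref{opposite} would give $b_0\ge k$, and $L$ would be alternating. So $L'$ is also a non-alternating Montesinos link, and $\Sigma(L')=\pm Y_{\G'}$ for a rational star-shaped graph $\G'$. As $\G$ is not a chain, Theorem \ref{detect} shows that the sign is $+$ and that $\G'\cong\G$. Therefore $L$ and $L'$ are mutants. \hfill$\Box$

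\end{document}
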